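\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\imi}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dens}{\operatorname{dens}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Modulated crystals and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformed weighted model sets are a common model for modulated crystals and quasicrystals. Lee, Lenz, Richard, Sing and Strungaru showed, over arbitrary locally compact abelian groups, that these measures are strongly almost periodic, that their hull is a quotient of the underlying torus, and that their diffraction is pure point with explicit amplitudes. We give a short proof of their theorem. It rests on periodizing one compactly supported function. Almost periodicity then follows from compactness of the torus, and the diffraction formula is Parseval's identity.
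\end{abstract}

\maketitle

\section{Introduction}

In 1974, de Wolff \cite{dW} explained the satellite reflections of modulated crystals by viewing such a crystal as a section through a periodic arrangement of curves in a higher-dimensional space. This superspace picture has since become standard for aperiodic crystals, see the survey by Janssen and Janner \cite{JJ}. Its mathematical relative is the cut-and-project construction, which goes back to Meyer \cite{Mey}. De Bruijn \cite{dB} combined the two by weighting and displacing the points of a cut-and-project set according to their internal coordinate. The resulting measures are now called deformed weighted model sets. Their place among other almost periodic structures is described in \cite[Sec.~1]{MRS}.

\smallskip

In Euclidean space, Bernuau and Duneau \cite{BD} obtained the diffraction of deformed model sets by computing the autocorrelation and transforming it. Baake and Lenz \cite{BL2} treated deformations as factors of dynamical systems, and Lenz \cite{Len} derived the intensities from eigenfunctions. For continuous weights without deformation, Lenz and Richard \cite{LR} proved strong almost periodicity and identified the hull as a quotient of the torus. The corresponding result with deformation, on arbitrary locally compact abelian groups, is the main theorem of Lee, Lenz, Richard, Sing and Strungaru \cite[Thm.~7.1]{LLRSS}. It is Theorem~\ref{thm:main} below.

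\smallskip

The proof in \cite{LLRSS} uses one estimate to produce almost periods and another to show continuity of the torus parametrization. It also draws on three general theorems: the hull of a strongly almost periodic measure is a group \cite{LR}, pure point dynamical spectrum implies pure point diffraction \cite{BL}, and Bragg intensities can be expressed through eigenfunctions \cite{Len}. We will need neither the two estimates nor the three theorems. Instead we move the weight $f$ and the deformation $p$ into the test function $\varphi$, by forming
\[
(x,y)\longmapsto f(y)\,\varphi(x+p(y)) \, .
\]
This function is continuous with compact support, so its lattice periodization is a continuous function on the torus. One substitution gives all of its Fourier coefficients, and the four parts of the theorem can be read off. Beyond the definitions, the proof uses only Weil's formula and elementary facts about compact abelian groups.

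\smallskip

The ingredients have precedents. Deducing almost periodicity and the group structure from a continuous torus parametrization is due to Lenz and Richard \cite[Sec.~5]{LR}, whose diffraction analysis then proceeds through uniform distribution and Fourier--Bohr coefficients. For undeformed model sets, Bj\"orklund, Hartnick and Pogorzelski \cite[Sec.~4]{BHP} obtain the diffraction from the $L^2$-norm of a periodization, and Richard and Strungaru \cite{RS} obtain it from Poisson summation. The integral in Lemma~\ref{lem:key} is evaluated in \cite{LLRSS} for one special test function per character. Our contribution is the observation that, with the test function kept arbitrary, this single periodization absorbs the deformation and yields the entire theorem.

\smallskip

The article is arranged as follows. Section~\ref{sec:sine} shows the method on an example. Section~\ref{sec:setting} fixes definitions, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:mod} adds the companion results of \cite{LLRSS} on modulations, where Tietze's theorem replaces the longest argument. The Appendix checks that the two customary definitions of the autocorrelation agree.

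\section{Sine modulated integers}\label{sec:sine}

Let $q$ be irrational, let $\varepsilon>0$, and put a unit mass at $\ell+\varepsilon\sin(2\pi q\ell)$ for each $\ell\in\ZZ$. For $\varphi\in C_c(\RR)$ consider
\[
F(r,s)=\sum_{\ell\in\ZZ}\varphi\big(r+\ell+\varepsilon\sin 2\pi(s+q\ell)\big) \, .
\]
The sum is locally finite and has periods $(1,q)$ and $(0,1)$, so $F$ is a continuous function on a two-dimensional torus. Testing the translates of our measure against $\varphi$ gives $t\mapsto F(t,0)$, which is therefore almost periodic.

The characters of the torus are $\euler^{2\pi\imi(\xi r-ns)}$, where $\xi=k+qn$ and $k,n\in\ZZ$. Unfolding the sum over $\ell$ and shifting $r$ gives
\[
\int_0^1\!\!\int_0^1 \euler^{2\pi\imi(\xi r-ns)}F(r,s)\dd r\dd s
=\int_0^1 \euler^{-2\pi\imi(ns+\xi\varepsilon\sin 2\pi s)}\dd s\cdot\int_\RR \euler^{2\pi\imi\xi r}\varphi(r)\dd r \, .
\]
The first factor on the right is the Bessel function $J_{-n}(2\pi\varepsilon\xi)$. As we shall see, Parseval's identity for $F$ now says that the diffraction consists of peaks of intensity $J_n(2\pi\varepsilon\xi)^2$ at the points $\xi$. No smallness assumption on $\varepsilon$ is involved.

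\section{Setting and notation}\label{sec:setting}

Let $G$ and $H$ be locally compact abelian groups with fixed Haar measures. We make no countability assumptions. For $\varphi\in C_c(G)$ we write $\varphi^\dag(t)=\varphi(-t)$, $\widetilde\varphi=\overline{\varphi^\dag}$, and $\check\varphi(\chi)=\int_G\chi(t)\varphi(t)\dd t$ for $\chi\in\widehat G$.

\subsection{Measures and their hulls}

Measures are complex Radon measures, and they carry the vague topology. The group $G$ acts on them by $(\alpha_t\omega)(\varphi)=\int\varphi(s+t)\dd\omega(s)$. A measure $\nu$ is \emph{translation bounded} if $\sup_t|\nu|(t+V)<\infty$ for compact $V\subset G$. Its \emph{hull} $\Omega(\nu)$ is the closure of $\{\alpha_t\nu:t\in G\}$. A translation bounded $\nu$ is \emph{strongly almost periodic} if, for every $\varphi\in C_c(G)$, the translates of $\nu*\varphi$ form a relatively compact set in the supremum norm. An \emph{eigenfunction} of the hull, with respect to an invariant probability measure $m$, is a joint eigenvector of the translations in $L^2(\Omega(\nu),m)$.

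\subsection{Autocorrelation and diffraction}

Let $\nu$ be translation bounded, and assume that $\Omega(\nu)$ has a unique invariant probability measure $m$. Fix $\psi\in C_c(G)$ with $\int\psi=1$. As in \cite{BL} and \cite[Sec.~3.3]{LLRSS}, the \emph{autocorrelation} of $\nu$ is the measure $\gamma$ given by
\[
\gamma(\theta)=\int_{\Omega(\nu)}Q_\theta\dd m \, ,\qquad
Q_\theta(\omega)=\iint\theta(s-t)\,\psi(t)\dd\omega(s)\dd\overline\omega(t) \, ,
\]
for $\theta\in C_c(G)$. Here $Q_\theta$ is continuous on the hull, since its kernel is a uniform limit of sums of product functions supported in a fixed compact set. For $\sigma$-compact $G$, this $\gamma$ is also the usual van Hove limit, see the Appendix.

The \emph{diffraction measure} of $\nu$ is the Fourier transform of $\gamma$. By definition \cite{AG}, it is the unique measure $\widehat\gamma$ on $\widehat G$ such that
\begin{equation}\label{eq:FT}
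\gamma(\varphi*\widetilde\varphi)=\int_{\widehat G}|\check\varphi|^2\dd\widehat\gamma\qquad\text{for all }\varphi\in C_c(G) \, .
\end{equation}
The left hand side is a mean square, as is well known \cite{Dwo,BL}. Indeed, we insert $(\varphi*\widetilde\varphi)(s-t)=\int\varphi(s+u)\overline{\varphi(t+u)}\dd u$ and use invariance of $m$ to get
\begin{equation}\label{eq:square}
\begin{split}
\gamma(\varphi*\widetilde\varphi)
&=\int_G\int_{\Omega(\nu)}(\alpha_u\omega)(\varphi)\int\overline{\varphi(t+u)}\,\psi(t)\dd\overline\omega(t)\dd m(\omega)\dd u\\
&=\int_G\int_{\Omega(\nu)}\omega(\varphi)\int\overline{\varphi(t)}\,\psi(t-u)\dd\overline\omega(t)\dd m(\omega)\dd u
=\int_{\Omega(\nu)}|\omega(\varphi)|^2\dd m(\omega) \, .
\end{split}
\end{equation}
Fubini's theorem applies because the integrands are continuous with compact support.

\subsection{Cut-and-project schemes}

A \emph{cut-and-project scheme} (CPS) $(G,H,\cL)$ is given by a discrete co-compact subgroup $\cL\subset G\times H$ that projects injectively to $G$ and densely to $H$. We write $\cL=\{(\ell,\ell^\star):\ell\in L\}$ with $L\subset G$. The \emph{torus} is the compact group $\TT=(G\times H)/\cL$, with Haar probability measure ${\rm d}z$. We regard each $z\in\TT$ as a coset, that is, as a subset of $G\times H$, and we write $[x,y]$ for the coset of $(x,y)$.

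The homomorphism $\iota:G\to\TT$, $\iota(t)=[t,0]$, has dense range, as $\cL$ projects densely to $H$. It defines the action $\beta_tz=z+\iota(t)$. By denseness, a character $e$ of $\TT$ is determined by $\chi=e\circ\iota$. We denote by $L^0\subset\widehat G$ the set of these $\chi$, and we write
\[
e_\chi([x,y])=\chi(x)\,\chi^\star(y)\qquad(\chi\in L^0)
\]
for the characters of $\TT$, where $\chi^\star\in\widehat H$.

For $\Phi\in C_c(G\times H)$, the \emph{periodization} $z\mapsto\sum_{(x,y)\in z}\Phi(x,y)$ is continuous on $\TT$, being locally a finite sum of translates of $\Phi$. Weil's formula \cite[Sec.~1.5]{DE} states that
\begin{equation}\label{eq:weil}
\int_\TT\sum_{(x,y)\in z}\Phi(x,y)\dd z=\dens(\cL)\int_H\int_G\Phi(x,y)\dd x\dd y \, ,
\end{equation}
where $\dens(\cL)$ is the reciprocal of the measure of a fundamental domain of $\cL$.

\section{Deformed weighted model sets}\label{sec:main}

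\begin{definition}
Let $(G,H,\cL)$ be a CPS, let $f\in C_c(H)$ and let $p\in C(H,G)$. The measure
\[
\nu=\sum_{\ell\in L}f(\ell^\star)\,\delta_{\ell+p(\ell^\star)}
\]
is called a \emph{deformed weighted model set}. If $p=0$, it is a \emph{weighted model set}.
\end{definition}

The same recipe applies to every coset of $\cL$. For $z\in\TT$ and $\chi\in L^0$ we define
\[
\mu_z=\sum_{(x,y)\in z}f(y)\,\delta_{x+p(y)} \, ,\qquad
a_\chi=\dens(\cL)\int_H\chi^\star(y)\,\overline{\chi(p(y))}\,f(y)\dd y \, .
\]
It is immediate that
\begin{equation}\label{eq:equiv}
\mu_0=\nu\qquad\text{and}\qquad\mu_{z+\iota(t)}=\alpha_t\mu_z \, .
\end{equation}

\begin{lemma}\label{lem:key}
The $\mu_z$ are translation bounded measures. For $\varphi\in C_c(G)$, the function $F_\varphi(z)=\mu_z(\varphi)$ is continuous on $\TT$, and
\[
\int_\TT e_\chi(z)F_\varphi(z)\dd z=a_\chi\,\check\varphi(\chi)\qquad(\chi\in L^0) \, .
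\]
\end{lemma}

\begin{proof}
Let $W=\supp f$. The continuous function $\Phi(x,y)=f(y)\varphi(x+p(y))$ vanishes outside the compact set $(\supp\varphi-p(W))\times W$. Its periodization is $F_\varphi$, which is thus continuous. The periodization of $|\Phi|$ is continuous too, hence bounded. If $\varphi\ge1_V$, that bound dominates $|\mu_z|(t+V)$ for all $z$ and $t$, by \eqref{eq:equiv}. Finally, $e_\chi F_\varphi$ is the periodization of $\chi(x)\chi^\star(y)\Phi(x,y)$. So \eqref{eq:weil} gives
\[
\int_\TT e_\chi F_\varphi\dd z=\dens(\cL)\int_H\chi^\star(y)f(y)\int_G\chi(x)\,\varphi(x+p(y))\dd x\dd y \, ,
\]
and the inner integral equals $\overline{\chi(p(y))}\,\check\varphi(\chi)$.
\end{proof}

\begin{theorem}[{\cite[Thm.~7.1]{LLRSS}}]\label{thm:main}
Every deformed weighted model set $\nu$ has the following properties.
\begin{itemize}
\item[(i)] It is translation bounded and strongly almost periodic.
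\item[(ii)] Its hull $\Omega(\nu)$ is a compact abelian group, on which $G$ acts continuously by the rotations $\alpha_t\omega=\omega\dotplus\alpha_t\nu$. The action is minimal, and Haar measure is its only invariant probability measure. The continuous characters of $\Omega(\nu)$ form an orthonormal basis of eigenfunctions, and every eigenfunction is a multiple of one of them.
\item[(iii)] The map $\mu:z\mapsto\mu_z$, explicitly
\[
\mu_{[s,k]}(\varphi)=\sum_{\ell\in L}f(\ell^\star+k)\,\varphi\big(\ell+s+p(\ell^\star+k)\big) \, ,
\]
is a factor map from $(\TT,\beta)$ onto $(\Omega(\nu),\alpha)$ and a group homomorphism.
\item[(iv)] Every $\omega\in\Omega(\nu)$ has the diffraction measure $\widehat\gamma=\sum_{\chi\in L^0}|a_\chi|^2\,\delta_\chi$.
\end{itemize}
\end{theorem}

\begin{remark}
Two signs differ from \cite{LLRSS}.
\begin{itemize}
\item[(i)] The action $\beta$ is written there with $-\iota(t)$. Our sign is the one for which $\mu$ is equivariant.
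\item[(ii)] The amplitude printed there is $a_{\overline\chi}$ in our notation. For real $f$ it equals $\overline{a_\chi}$, and the intensities agree. For complex $f$ the two formulas differ by the reflection $\chi\mapsto\overline\chi$, which amounts to the choice of sign in the Fourier transform. Ours puts the peaks of $\sum_{\ell\in\ZZ}\euler^{2\pi\imi q\ell}\delta_\ell$ at $q+\ZZ$, in accordance with the scattering amplitudes of \cite[Sec.~3.3]{LLRSS}.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Translation boundedness is part of Lemma~\ref{lem:key}. By \eqref{eq:equiv} we have $(\nu*\varphi)(t)=F_{\varphi^\dag}(-\iota(t))$. The translates of the continuous function $F_{\varphi^\dag}$ on the compact group $\TT$ form a compact subset of $C(\TT)$. Composing with $-\iota$ maps it to a compact set that contains all translates of $\nu*\varphi$.

\smallskip

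\noindent (ii) and (iii) The map $\mu$ is continuous by Lemma~\ref{lem:key} and equivariant by \eqref{eq:equiv}. Its image is compact and contains the orbit $\mu(\iota(G))$ of $\nu$ as a dense subset, so it is $\Omega(\nu)$. If $\mu_z=\mu_{z'}$, then $\mu_{z+u}=\mu_{z'+u}$ for all $u\in\iota(G)$, and by continuity for all $u\in\TT$. Hence the fibres of $\mu$ are the cosets of its closed group of periods $K$. The induced continuous bijection $\TT/K\to\Omega(\nu)$ is a homeomorphism by compactness. It makes $\Omega(\nu)$ a compact abelian group and $\mu$ a homomorphism, and \eqref{eq:equiv} becomes $\alpha_t\omega=\omega\dotplus\alpha_t\nu$.

So $G$ acts through a dense subgroup, and the rest of (ii) follows in the usual way. Orbits are cosets of that subgroup and hence dense. An invariant probability measure is, by continuity, invariant under all rotations, so it is the Haar measure $m$. The characters are an orthonormal basis of eigenfunctions, with distinct eigenvalues by denseness. Any eigenfunction is therefore orthogonal to all characters but one.

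\smallskip

\noindent (iv) By minimality, all $\omega\in\Omega(\nu)$ have the same hull and thus the same autocorrelation $\gamma$. As $m$ is the image of ${\rm d}z$ under $\mu$, Eqn.~\eqref{eq:square}, Parseval's identity on $\TT$ and Lemma~\ref{lem:key} give
\[
\gamma(\varphi*\widetilde\varphi)=\int_\TT|F_\varphi(z)|^2\dd z=\sum_{\chi\in L^0}|a_\chi|^2\,|\check\varphi(\chi)|^2\qquad(\varphi\in C_c(G)) \, .
\]
Near any given point of $\widehat G$, some $|\check\varphi|$ is bounded away from zero. Hence $\sum_\chi|a_\chi|^2\delta_\chi$ has locally finite mass and is a measure. The last display is then its defining property \eqref{eq:FT} as the Fourier transform of $\gamma$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:key} also identifies the kernel of $\mu$. A point $u\in\TT$ is a period of all $F_\varphi$ exactly if $e_\chi(u)=1$ whenever $a_\chi\ne0$. Thus $\mu$ is an isomorphism if and only if the Bragg peak positions generate $L^0$.
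\end{remark}

\section{Modulations}\label{sec:mod}

For completeness we include the two results of \cite[Sec.~8]{LLRSS} that relate deformations to modulations. Let $i_\mathsf{b}:G\to G_\mathsf{b}$ be the Bohr compactification. A function $h$ on $G$ with values in $\CC$ or in $G$ is \emph{almost periodic} if $h=h_\mathsf{b}\circ i_\mathsf{b}$ for a continuous function $h_\mathsf{b}$ on $G_\mathsf{b}$. Given almost periodic $w:G\to\CC$ and $g:G\to G$, the \emph{modulation} of a measure $\omega$ is the measure
\[
\omega^{w,g}(\varphi)=\int w(x)\,\varphi(x+g(x))\dd\omega(x) \, .
\]
For a CPS $(G,H,\cL)$, let $H'$ be the closure of $\{(\ell^\star,i_\mathsf{b}(\ell)):\ell\in L\}$ in $H\times G_\mathsf{b}$, and let $\cL'=\{(\ell,\ell^\star,i_\mathsf{b}(\ell)):\ell\in L\}$.

\begin{theorem}[{\cite[Sec.~8]{LLRSS}}]
Let $(G,H,\cL)$ be a CPS.
\begin{itemize}
\item[(i)] The triple $(G,H',\cL')$ is a CPS. Its deformed weighted model sets include those of $(G,H,\cL)$, and they form a class that is closed under modulation.
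\item[(ii)] Let $G=\RR^d$, $f\in C_c(H)$ and $p\in C(H,G)$. There are almost periodic $w$ and $g$ with $w(\ell)=f(\ell^\star)$ and $g(\ell)=p(\ell^\star)$ for all $\ell\in L$ such that $\ell^\star\in\supp f$.
\end{itemize}
In particular, the deformed weighted model sets in Euclidean space are precisely the modulations of weighted model sets.
\end{theorem}

\begin{proof}
(i) This argument is that of \cite{LLRSS}. The projection $G\times H'\to G\times H$ is a proper homomorphism that maps $\cL'$ bijectively onto $\cL$. Hence $\cL'$ is discrete and co-compact, and the two projection conditions hold by construction. Weights and deformations pull back along the proper map $H'\to H$. Now let $f\in C_c(H')$ and $p\in C(H',G)$, and define $r:H'\to G_\mathsf{b}$ by $r(y,b)=b+i_\mathsf{b}(p(y,b))$. At the internal coordinate of $\ell$, the value of $r$ is the image under $i_\mathsf{b}$ of the displaced point. So modulating by $w,g$ replaces $f$ by $f\cdot(w_\mathsf{b}\circ r)$ and $p$ by $p+g_\mathsf{b}\circ r$.

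\smallskip

\noindent (ii) Consider $\kappa:H\to\TT$, $\kappa(y)=[0,-y]$. It satisfies $\kappa(\ell^\star)=\iota(\ell)$, and it is injective because $\cL$ projects injectively to $G$. It is therefore a homeomorphism from the compact set $W=\supp f$ onto its image. By Tietze's theorem there is $P\in C(\TT,\RR^d)$ with $P\circ\kappa=p$ on $W$. The function $g=P\circ\iota$ is almost periodic, since $\iota$ factors through $G_\mathsf{b}$, and $g(\ell)=p(\ell^\star)$ whenever $\ell^\star\in W$. The function $w$ arises from $f$ in the same way.

\smallskip

For the last claim, note that $\nu$ is the modulation of $\sum_\ell f(\ell^\star)\delta_\ell$ by $1$ and $g$. The converse inclusion is contained in (i).
\end{proof}

\appendix

\section{Van Hove averages}

For $\sigma$-compact $G$, the autocorrelation is often defined as a limit of finite volume averages \cite{Hof}. The following standard fact \cite[Thm.~5]{BL} shows that Theorem~\ref{thm:main}(iv) holds with that definition as well. It was not used above, and we include a proof to keep the article self-contained.

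Write $|A|$ for the Haar measure of $A\subset G$. Compact sets $B_n$ form a \emph{van Hove sequence} if $|\partial^CB_n|/|B_n|\to0$ for every compact symmetric neighborhood $C$ of zero, where $\partial^CB=(B+C)\cap(\overline{G\setminus B}+C)$.

\begin{lemma}
Let $\nu$ be translation bounded with uniquely ergodic hull, and let $(B_n)$ be a van Hove sequence. For all $\omega\in\Omega(\nu)$ and $\theta\in C_c(G)$ we have
\[
\frac1{|B_n|}\int_{B_n}\int_{B_n}\theta(s-t)\dd\omega(s)\dd\overline\omega(t)\longrightarrow\gamma(\theta) \, .
\]
\end{lemma}

\begin{proof}
Every accumulation point of the probability measures $|B_n|^{-1}\int_{B_n}\delta_{\alpha_{-u}\omega}\dd u$ on the hull is invariant, so these measures converge to $m$. Therefore $\gamma(\theta)$ is the limit of
\[
\frac1{|B_n|}\int_{B_n}Q_\theta(\alpha_{-u}\omega)\dd u
=\frac1{|B_n|}\iint(1_{B_n}*\psi)(t)\,\theta(s-t)\dd\omega(s)\dd\overline\omega(t) \, .
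\]
Choose $C$ to contain the supports of $\theta$ and $\psi$, and let $c=\sup_t|\omega|(t+C)$. If $t\notin\partial^CB_n$, then $t+C$ lies inside $B_n$ or outside $B_n$, and the last integrand equals $1_{B_n}(s)1_{B_n}(t)\theta(s-t)$. So the two double integrals differ by at most a constant multiple of $|\omega|(\partial^CB_n)$. For $A=\partial^CB_n$ we have
\[
|C|\cdot|\omega|(A)=\int_G|\omega|\big(A\cap(u+C)\big)\dd u\le c\,|A+C|\le c\,|\partial^{C+C}B_n| \, ,
\]
which is $o(|B_n|)$.
\end{proof}

\end{document}
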